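\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Exact Multi-Spin Solitons in Non-Integrable Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin solitons carry spin through a multi-component Bose-Einstein condensate without disturbing its total density. They occur in non-integrable models, for which the known exact solutions contain a single soliton. In this paper, we obtain exact multi-spin-soliton solutions for any number $N$ of components, whenever each inter-species interaction is the mean of the two intra-species ones. We also prove that the list is complete. Every smooth localized solution whose total density is uniform during some time interval is given by one explicit formula, and it contains at most $N-1$ solitons. For the spin-1 model of Meng, Qin and Zhao, the list consists of their four families and one further family, which describes the collision of two orthogonally polarized spin solitons. This collision is exactly elastic at all admissible velocities. More general three-component couplings also admit exact spin breathers and nondegenerate spin solitons. Finally, we determine which backgrounds are modulationally stable.
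\end{abstract}
\maketitle

\section{Introduction}

Multi-component Bose-Einstein condensates (BECs) support many kinds of vector solitons. When all interactions are equal, the mean-field equations form the integrable Manakov model \cite{Manakov}. Its soliton collisions \cite{Prinari} and nondegenerate solitons \cite{Wang} are known in closed form, and its stationary bright states have recently been classified \cite{Guo}. Unequal interactions allow excitations that involve mainly the spin, such as magnetic solitons \cite{Qu}. Near the Manakov point they are described by the integrable Landau-Lifshitz equation, which was used in recent experiments on magnetic multi-solitons \cite{Brochier}. That description is an approximation, in which changes of the total density are neglected.

For spin solitons, the total density is exactly uniform. They were found in two-component BECs with $2g_{12}=g_{11}+g_{22}$ \cite{Zhao}. Meng, Qin and Zhao obtained four families in a three-component model \cite{Meng}: the bright-bright-dark, bright-dark-dark, dark-dark-bright and dark-bright-bright spin solitons (B-B-DSS, B-D-DSS, D-D-BSS and D-B-BSS). They attributed the lack of a multi-soliton solution to non-integrability, and studied collisions numerically. Mao and Zhao later derived exact sech- and tanh-shaped solitons for $N$ components with general couplings \cite{Mao}. These solutions also contain one soliton and come from an ansatz. To our knowledge, it has remained open whether an exact collision of spin solitons exists, and which other solutions have uniform density.

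In this paper, we answer both questions for $N$ components with $2g_{jk}=g_{jj}+g_{kk}$. This class contains the models of Refs.~\cite{Zhao,Meng} and extends arbitrarily far from the Manakov point. We construct exact $m$-soliton solutions, find the largest possible $m$ on each background, and prove that there are no other localized solutions of uniform density. The construction uses the classical dressing of the linear Schr\"odinger equation with a self-consistent potential \cite{Dubrovin,Matveev}, in matrix form (compare Ref.~\cite{Sakhnovich}). The completeness proof uses the Hasimoto transformation \cite{Hasimoto} in its multi-component form \cite{Anco}. What is new is that two self-consistency conditions can be met at once, which solves the non-integrable equations, and that uniform density forces the Hasimoto field to be a constant linear image of the wave function.

The paper is arranged in the following way. Section II gives the model and the solutions, and Sec. III proves their completeness. Section IV treats the stability of the backgrounds. Section V derives the collision law, and Sec. VI concludes.

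\section{Multi-component Bose-Einstein condensate system and multi-spin-soliton solutions}

We consider the quasi-one-dimensional Gross-Pitaevskii equations without spin exchange,
\begin{equation}\label{gp}
i\partial_t\Psi_j=-\tfrac12\partial_z^2\Psi_j-\sum_{k=1}^N g_{jk}|\Psi_k|^2\Psi_j ,\qquad j=1,\dots,N,
\end{equation}
where $N\ge2$ and negative $g_{jk}=g_{kj}$ means repulsion. The couplings obey
\begin{equation}\label{mean}
2g_{jk}=g_{jj}+g_{kk}.
\end{equation}
The model of Ref.~\cite{Meng} is the case $j=+,0,-$ with $g_{++}=g_{+0}=g_{00}=g_1$, $g_{+-}=g_{0-}=g_2$, $g_{--}=g_3$ and $g=g_1-g_2=g_2-g_3$. Condition (\ref{mean}) also allows three different intra-species interactions. Any pair of components with $g_{jj}\ne g_{kk}$ and $g_{jk}\neq0$ forms a subsystem that fails the integrability test of Ref.~\cite{Zakharov}.

Put $b_j=-g_{jj}/2$ and $B=\diag(b_1,\dots,b_N)$. Then Eq.~(\ref{gp}) becomes
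\begin{equation}\label{vec}
i\Psi_t=-\tfrac12\Psi_{zz}+(\Psi^\dagger B\Psi)\Psi+|\Psi|^2B\Psi .
\end{equation}
By a \emph{localized spin excitation} we mean a smooth solution on $\mathbb R\times I$, with $I$ an open time interval, such that for each $t\in I$
\begin{equation}\label{def}
|\Psi|^2\equiv1,\qquad \lim_{z\to-\infty}\partial_z^k\Psi=0\quad(k\ge1).
\end{equation}
Other constant densities follow by scaling. No travelling-wave form is assumed, and nothing is assumed as $z\to+\infty$.

\subsection{The general solution}

Choose a unit vector $a\in\mathbb C^N$, which will be the background, and set
\begin{equation}
\beta=a^\dagger Ba,\qquad G=\beta-B .
\end{equation}
Let $K$ be an $m\times m$ matrix whose eigenvalues $\kappa_j=w_j+iv_j$ have $w_j>0$. Let $R$ be an $N\times m$ matrix such that
\begin{equation}\label{cond}
R^\dagger R=1,\qquad R^\dagger a=R^\dagger Ba=0,\qquad R^\dagger GR=K^\dagger K .
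\end{equation}
Finally, let $c\in\mathbb C^m$ be orthogonal to no eigenvector of $K$. Define a vector $p$ and a matrix $P$ by
\begin{equation}\label{lyap}
p=\exp\big(-K^\dagger z+\tfrac i2K^{\dagger2}t\big)c,\qquad PK+K^\dagger P=1+pp^\dagger .
\end{equation}
The second equation is linear in $P$, and it has a unique solution because all $w_j>0$.

\medskip
\noindent\textbf{Result 1 (existence).} \emph{The function}
\begin{equation}\label{sol}
\Psi=e^{-i(B+\beta)t}\psi,\qquad \psi=a+(R-ap^\dagger)(PK)^{-1}p ,
\end{equation}
\emph{is a smooth solution of Eq.~(\ref{vec}) for all $z$ and $t$. Its total density is $1$, and all its $z$-derivatives decay exponentially as $z\to\pm\infty$.}
\medskip

We call it the $m$-spin-soliton solution, and we include the uniform state $\psi=a$ as the case $m=0$. The proof has three parts.

\emph{Uniform density.} The solution of Eq.~(\ref{lyap}) is
\begin{equation}\label{Pint}
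P=C+\int_z^\infty pp^\dagger dz',\qquad C=\int_0^\infty e^{-K^\dagger s}e^{-Ks}ds>0 .
\end{equation}
Hence $P$ is invertible and $P_z=-pp^\dagger$. Put $Y=P^{-1}$, $q=Yp$ and $u=1-p^\dagger K^{-1}q$, so that $\psi=ua+RK^{-1}q$. From $p_z=-K^\dagger p$ and Eq.~(\ref{lyap}) we get
\begin{equation}\label{ric}
Y_z=qq^\dagger,\qquad q_z=(K-Y)q,\qquad qq^\dagger=KY+YK^\dagger-Y^2 .
\end{equation}
Now introduce the $(m+1)\times(m+1)$ matrices
\begin{equation}\label{frame}
E=1-\eta(PK)^{-1}\eta^\dagger,\qquad
Q=\begin{pmatrix}0&-q^\dagger\\ q&0\end{pmatrix},\qquad\text{where }\eta=\begin{pmatrix}-p^\dagger\\ 1\end{pmatrix}.
\end{equation}
Equation (\ref{lyap}) says that $\eta^\dagger\eta=PK+(PK)^\dagger$, and this gives $E^\dagger E=1$. The first column of $E$ has the entries $u$ and $K^{-1}q$. Since the matrix $(a,R)$ has orthonormal columns, $|\psi|=1$.

\emph{Equation of motion.} Let $L=i\partial_t+\frac12\partial_z^2$. We have $Lp=0$, and so Eq.~(\ref{Pint}) gives $iP_t=\frac12(p_zp^\dagger-pp_z^\dagger)$. Applying $L$ to $Pq=p$ yields
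\[
0=P\,Lq+\big(iP_t+\tfrac12P_{zz}\big)q+P_zq_z=P\,Lq-p\,(p^\dagger q)_z .
\]
Thus $Lq=Vq$ with $V=(p^\dagger q)_z$. By Eq.~(\ref{lyap}), $p^\dagger q=\tr(K+K^\dagger-Y)$, and therefore $V=-|q|^2$.

The row vector $h=p^\dagger K^{-1}$ obeys $h_z=-p^\dagger$ and $ih_t=\frac12h_{zz}$. It follows that $L(hq)=h\,Lq+(h_zq)_z=V(hq-1)$, which is $Lu=Vu$. Hence $L\psi=-|q|^2\psi$. Moreover, $a^\dagger Ga=0$ and Eq.~(\ref{cond}) imply $\psi^\dagger G\psi=|q|^2$. We conclude that
\begin{equation}\label{red}
L\psi=-(\psi^\dagger G\psi)\psi,\qquad |\psi|=1 .
\end{equation}
For $\Psi=e^{-i(B+\beta)t}\psi$, this is Eq.~(\ref{vec}).

\emph{Localization.} As $z\to+\infty$, $p$ and $q$ decay exponentially, because $0<Y\le C^{-1}$. For the other end, consider $P_0=\int_0^\infty pp^\dagger dz$. Its kernel is $K$-invariant, and it contains no eigenvector of $K$ by the choice of $c$. So $P_0>0$ and $Y\le e^{Kz}P_0^{-1}e^{K^\dagger z}$. Thus $Y$ decays exponentially as $z\to-\infty$, and by Eq.~(\ref{ric}) so does $q$.

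Let $e_0=(1,0,\dots,0)^T$. The first column of $E$ is $E_0=e_0+\eta K^{-1}q$, and the other columns form $E_1=\binom{0}{1}-\eta K^{-1}Y$. Using $\eta_z=e_0p^\dagger K$ and Eq.~(\ref{ric}), we find $\partial_zE_0=E_1q$ and $\partial_zE_1=-E_0q^\dagger$, that is,
\begin{equation}\label{Ez}
E_z=EQ .
\end{equation}
Hence $|\psi_z|=|q|$, and every higher derivative of $\psi$ is $O(|q|)$. This proves Result 1.

We also obtain $\int qq^\dagger dz=C^{-1}>0$. The values of $\psi$ therefore span a space of dimension $m+1$, so the solution determines $m$. Since $CK+K^\dagger C=1$, taking the trace gives
\begin{equation}\label{kin}
\int|\Psi_z|^2dz=2\sum_{j=1}^m w_j .
\end{equation}

\subsection{The number of solitons}

Let $\nu$ be the number of components with $b_j<\beta$, so that $\nu\le N-1$. \emph{An $m$-spin-soliton solution on the background $a$ exists if and only if $m\le m_*$, where}
\begin{equation}\label{count}
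m_*=\nu\ \text{ if }Ba=\beta a,\qquad m_*=\nu-1\ \text{ otherwise}.
\end{equation}

Indeed, Eq.~(\ref{cond}) requires the Hermitian form $G$ to be positive definite on an $m$-dimensional subspace of $T=\{a,Ba\}^\perp$. Conversely, given such a subspace, choose $R$ so that $R^\dagger GR$ is diagonal. Then take $K$ diagonal, with distinct entries of the required moduli, and $c=(1,\dots,1)^T$. So the largest $m$ is the positive index of $G$ on $T$.

On $\mathbb C^N$ this index is $\nu$. If $Ga=0$, it is also $\nu$ on $T=a^\perp$. If $Ga\ne0$, the form has signature $(1,1)$ on the plane spanned by $a$ and $Ga$. Its positive index on the $G$-orthogonal complement $T'$ of that plane is then $\nu-1$. Both $T$ and $T'$ are complements of $\mathbb Ca$ in $(Ga)^\perp$, and $a$ is $G$-orthogonal to this whole space. The forms on $T$ and $T'$ are therefore equivalent, which proves Eq.~(\ref{count}).

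\subsection{Spin-1 solutions}

For $m=1$, write $K=\kappa=w+iv$ and let $R=r$ be the polarization vector. Up to a translation and a phase of $r$, Eq.~(\ref{sol}) reads
\begin{equation}\label{one}
\psi=\frac{iv+w\tanh[w(z-vt)]}{\kappa}\,a+\frac w\kappa\sech[w(z-vt)]\,e^{i[vz+(w^2-v^2)t/2]}\,r,\qquad w^2+v^2=r^\dagger Gr .
\end{equation}

The model of Ref.~\cite{Meng} is invariant under $U(2)$ rotations of $(\Psi_+,\Psi_0)$ and phase changes of $\Psi_-$. We may thus take $a=(0,s_1,s_2)^T$ with $s_1,s_2\ge0$. Then $G=g\diag(s_2^2,s_2^2,-s_1^2)$, and Eqs.~(\ref{count}) and (\ref{one}) give the following cases, up to these symmetries.
\begin{center}
\begin{tabular}{lcll}
\hline
Case & $m_*$ & Single soliton & $w^2+v^2$\\
\hline
$g>0$, $s_1=0$ & 2 & B-B-DSS & $g$\\
$g>0$, $s_1s_2\ne0$ & 1 & B-D-DSS & $gs_2^2$\\
$g<0$, $s_2=0$ & 1 & D-D-BSS ($r_+=0$), D-B-BSS ($r_+\neq0$)\quad & $-g|r_-|^2$\\
all other cases & 0 & none & \\
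\hline
\end{tabular}
\end{center}

The first case also admits $m=2$. Here $K^\dagger K=g$, so $K$ is normal and can be taken diagonal. The condition on $c$ forces $\kappa_1\ne\kappa_2$. A $U(2)$ rotation aligns the columns of $R$ with the components $+$ and $0$. We may therefore choose any $v_1\ne v_2$ in $(-\sqrt g,\sqrt g)$, set $w_j=\sqrt{g-v_j^2}$, and define
\begin{equation}\label{pj}
\begin{gathered}
p_j=c_j\,e^{-w_j(z-v_jt)}e^{i[v_jz+(w_j^2-v_j^2)t/2]},\qquad c_j\ne0,\qquad \epsilon_j=-\frac{\kappa_j^*}{\kappa_j},\\
\gamma_1=\frac{\kappa_1^*-\kappa_2^*}{\kappa_1^*+\kappa_2},\qquad
\gamma_2=\frac{\kappa_2^*-\kappa_1^*}{\kappa_2^*+\kappa_1},\qquad \alpha=|\gamma_1|=|\gamma_2|<1 .
\end{gathered}
\end{equation}
Equation (\ref{lyap}) gives $P_{jk}=(\delta_{jk}+p_jp_k^*)/(\kappa_j^*+\kappa_k)$, and the matrix determinant lemma gives $u=\det(1-K^\dagger P)/\det(PK)$. The exact two-spin-soliton solution is
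\begin{equation}\label{two}
\begin{aligned}
\Psi_+&=\frac{2w_1}{\kappa_1D}\,p_1\big(1+\gamma_1|p_2|^2\big)e^{ig_2t},\\
\Psi_0&=\frac{2w_2}{\kappa_2D}\,p_2\big(1+\gamma_2|p_1|^2\big)e^{ig_2t},\\
\Psi_-&=\frac1D\big(1+\epsilon_1|p_1|^2+\epsilon_2|p_2|^2+\epsilon_1\epsilon_2\alpha^2|p_1p_2|^2\big)e^{ig_3t},\\
D&=1+|p_1|^2+|p_2|^2+\alpha^2|p_1p_2|^2 .
\end{aligned}
\end{equation}

This solution has a simple interpretation. At uniform density, Eq.~(\ref{red}) splits into a focusing Manakov system for $(\psi_+,\psi_0)$ and a scalar defocusing equation for $\psi_-$. In Eq.~(\ref{two}), two bright solitons of the first system exactly fill two dark solitons of the second throughout the collision.

\section{Completeness of the spin soliton solutions}

We now show that the construction misses nothing.

\medskip
\noindent\textbf{Result 2 (completeness).} \emph{Under condition (\ref{mean}), every localized spin excitation is one of the solutions (\ref{sol}), with $0\le m\le m_*\le N-1$.}
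\medskip

In particular, up to symmetries, the model of Ref.~\cite{Meng} has no nonuniform localized spin excitations other than its four known families and Eq.~(\ref{two}). The proof has six steps.

\emph{Step 1: conservation laws.} Since $|\Psi|=1$, the function $\psi=e^{iBt}\Psi$ obeys $L\psi=W\psi$ with the real potential $W=\psi^\dagger B\psi$. For the total current $J=\mathrm{Im}(\psi^\dagger\psi_z)$, the mass and momentum balances are
\[
\partial_t|\psi|^2+J_z=0,\qquad J_t+\partial_z\big(|\psi_z|^2-\tfrac14\partial_z^2|\psi|^2\big)=-|\psi|^2W_z .
\]
The first balance and Eq.~(\ref{def}) give $J=0$, and hence $\psi^\dagger\psi_z=0$. The second shows that $|\psi_z|^2+W$ is independent of $z$. The time derivative of this quantity is $-\mathrm{Im}(\psi_z^\dagger\psi_{zzz}+\psi^\dagger B\psi_{zz})$, which tends to zero as $z\to-\infty$. It is therefore a constant, which we call $\beta$.

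Put $G=\beta-B$ and redefine $\psi=e^{i(B+\beta)t}\Psi$. Then
\begin{equation}\label{bal}
L\psi=V\psi,\qquad V=-\psi^\dagger G\psi=-|\psi_z|^2 .
\end{equation}

\emph{Step 2: the Hasimoto field solves the same linear equation.} Complete $\psi$ to a smooth unitary matrix $F=(\psi,U)$ on $\mathbb R\times I$. By a $U(N-1)$ gauge transformation we can arrange that $U^\dagger U_z=0$. With $q=U^\dagger\psi_z$ we have
\begin{equation}\label{has}
\psi_z=Uq,\qquad U_z=-\psi q^\dagger,\qquad \psi_t=\tfrac i2\big(Uq_z+|q|^2\psi\big),
\end{equation}
where the last equation follows from Eq.~(\ref{bal}).

Unitarity gives $U_t=\frac i2\psi q_z^\dagger+U\Omega$, where $\Omega=U^\dagger U_t$ is anti-Hermitian. Then $\Omega_z=U_z^\dagger U_t+U^\dagger U_{zt}=-\frac i2(qq^\dagger)_z$. A further gauge transformation, depending only on $t$, makes $\Omega=-\frac i2qq^\dagger$. Consequently
\[
q_t=\Omega^\dagger q+U^\dagger\psi_{tz}=\tfrac i2q_{zz}+i|q|^2q ,
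\]
which is $Lq=Vq$. By Eqs.~(\ref{def}) and (\ref{has}), $q$ and all its $z$-derivatives tend to zero as $z\to-\infty$.

\emph{Step 3: a two-point function vanishes to all orders.} Define
\begin{equation}\label{rho}
\rho(x,y,t)=q(y,t)^\dagger q(x,t)-\psi(y,t)^\dagger G\psi(x,t).
\end{equation}
Both $q$ and $\psi$ solve the linear equation with potential $V$. In the variables $z=(x+y)/2$ and $s=x-y$, we thus have
\begin{equation}\label{vn}
i\rho_t=-\partial_z\partial_s\rho+[V(x,t)-V(y,t)]\rho .
\end{equation}
By Eq.~(\ref{bal}), $\rho=0$ at $s=0$.

Suppose that $\partial_s^k\rho|_{s=0}=0$ for all $z$, $t$ and $k\le n$. Applying $\partial_s^n$ to Eq.~(\ref{vn}) at $s=0$ shows that $\partial_s^{n+1}\rho|_{s=0}$ is independent of $z$. Each of its terms contains $q$, a derivative of $q$, or a derivative of $\psi$, and so it tends to zero as $z\to-\infty$. It therefore vanishes identically. By induction, all derivatives $\partial_x^k\partial_y^l\rho$ vanish at $x=y$.

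\emph{Step 4: $q$ is a linear image of $\psi$.} Fix $t=t_0$ and put $f=(q,\psi)$. Let $S(z)$ be the span of $f(z),f'(z),f''(z),\dots$. By Step 3, the Hermitian form $\diag(1,-G)$ vanishes identically on $S(z)$.

Let $O$ be the set on which $\dim S(z)$ takes its largest value. Derivatives of $f$ that form a basis at one point of $O$ remain a basis nearby, so $O$ is open. The derivatives of these basis vectors lie in $S(z)$, so $S(z)$ is locally constant on $O$.

On a connected component $O_1$ of $O$, write $S(z)=S$. The space $S$ contains no nonzero vector $(q,0)$, because the form is positive on such vectors. Hence there is a constant matrix $A$ with $q=A\psi$ on $O_1$. There, $F$ solves the polynomial system
\[
\psi_z=UA\psi,\qquad U_z=-\psi(A\psi)^\dagger .
\]
This system conserves $FF^\dagger$, so $F|_{O_1}$ and $f|_{O_1}$ have real-analytic extensions to the whole line.

The derivatives of a real-analytic function span the same space at every point. At a finite endpoint of $O_1$, the smooth function $f$ has the same derivatives as its extension. That endpoint would then belong to $O$, which is impossible. Thus $O_1=\mathbb R$. At time $t_0$, the function $q=A\psi$ is analytic and $\rho(x,y,t_0)=0$ for all $x$ and $y$.

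\emph{Step 5: the profile.} If $q\equiv0$ at $t_0$, then $\psi=a$ is constant, $\beta=a^\dagger Ba$ and $m=0$. Otherwise, let $m$ be the dimension of the span of the values of $q$. After a constant rotation of $U$, only the first $m$ entries of $q$ are nonzero. We keep these entries and the corresponding columns of $U$ and rows of $A$. Then $F=(\psi,U)$ has $m+1$ orthonormal columns and obeys $F_z=FQ$.

The bounded $m\times m$ matrix $Z=AU$ satisfies $q_z=Zq$ and $Z_z=-qq^\dagger$. Taking the trace shows that $q$ is square integrable. Put
\[
Y=\int_{-\infty}^zqq^\dagger dz',\qquad K=Z+Y .
\]
Then $K$ is constant, $Y>0$ by analyticity, and the first two equations of (\ref{ric}) hold. They imply that $qq^\dagger-KY-YK^\dagger+Y^2$ is independent of $z$. Its limit at $-\infty$ is zero, so the third equation holds as well.

For $P=Y^{-1}$ and $p=Pq$, these equations become
\[
PK+K^\dagger P=1+pp^\dagger,\qquad p_z=(PK-1-pp^\dagger)q=-K^\dagger p .
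\]
If $K\xi=\kappa\xi$ with $\xi\neq0$, then $2(\mathrm{Re}\,\kappa)\,\xi^\dagger P\xi=|\xi|^2+|p^\dagger\xi|^2$. Thus $\mathrm{Re}\,\kappa>0$. Also, $p^\dagger\xi$ is a nonzero multiple of $e^{-\kappa z}$, since $\xi^\dagger P\xi\to\infty$ as $z\to-\infty$. So $p$ and $P$ are given by Eq.~(\ref{lyap}) at $t=t_0$, with an admissible vector $c$.

The matrix $E$ of Eq.~(\ref{frame}) is unitary and obeys Eq.~(\ref{Ez}); neither fact used Eq.~(\ref{cond}). Hence $FE^\dagger$ is a constant matrix $(a,R)$ with orthonormal columns, and $\psi=ua+RK^{-1}q$.

It remains to use $\rho\equiv0$. Letting $x,y\to+\infty$ gives $a^\dagger Ga=0$, that is, $\beta=a^\dagger Ba$. Letting only $y\to+\infty$ gives $a^\dagger GR=0$, because the values of $q$ span $\mathbb C^m$. What is left of Eq.~(\ref{rho}) then gives $R^\dagger GR=K^\dagger K$. These are the conditions (\ref{cond}).

\emph{Step 6: the time dependence.} At $t_0$, the function $\psi$ agrees with one of the solutions (\ref{sol}), which we call $\tilde\psi$. Both solve Eq.~(\ref{red}) with the same $G$, and $|\psi_z|^2,|\tilde\psi_z|^2\le\|G\|$. For $d=\psi-\tilde\psi$, it follows that
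\[
\big|\partial_t|d|^2+\partial_z\mathrm{Im}(d^\dagger d_z)\big|\le C_1|d|^2 .
\]
Let $n_\varepsilon(t)=\int|d|^2\sech(\varepsilon z)\,dz$. Integrate by parts, and use $\varepsilon|d||d_z|\le|d|^2+\varepsilon^2|d_z|^2$ and $\int\sech(\varepsilon z)dz=\pi/\varepsilon$. This gives
\[
n_\varepsilon(t)\le C_2\Big|\int_{t_0}^t(n_\varepsilon+\varepsilon)\,dt'\Big| ,
\]
with $C_2$ independent of $\varepsilon$. By Gronwall's inequality, $n_\varepsilon(t)=O(\varepsilon)$. Letting $\varepsilon\to0$ gives $d=0$, which proves Result 2.

\section{Stability analysis of the backgrounds}

A soliton can be stable only on a stable background, so we next compute the Bogoliubov spectrum of the uniform state. By phase changes we take $a$ real. Substitute $\Psi=e^{-i(B+\beta)t}(a+\xi+i\zeta)$ into Eq.~(\ref{vec}), with small real vectors $\xi$ and $\zeta$. The perturbation is allowed to change the total density. To first order,
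\[
\xi_t=-\tfrac12\zeta_{zz},\qquad \zeta_t=\tfrac12\xi_{zz}-2H\xi,\qquad H=aa^TB+Baa^T .
\]
Modes $e^{i(kz-\lambda t)}$ obey $\lambda^2=k^4/4+\mu k^2$, where $\mu$ is an eigenvalue of $H$. These eigenvalues are $\beta\pm|Ba|$, together with $N-2$ zeros. The largest growth rate is therefore
\begin{equation}\label{rate}
\Gamma=|Ba|-a^\dagger Ba\ge0 ,
\end{equation}
and it is reached at $k^2=2\Gamma$. By the Cauchy-Schwarz inequality, \emph{the background is modulationally stable if and only if $Ba=\beta a$ and $\beta\ge0$.}

For repulsive interactions, the B-B-DSS, D-D-BSS and D-B-BSS thus have stable backgrounds. By Eq.~(\ref{count}), so does every solution with $m=N-1$, including Eq.~(\ref{two}).

The background of the B-D-DSS has $\Gamma>0$, which is the usual instability of an immiscible mixture \cite{Timmermans}. In the frame of this soliton, the coefficients of the Bogoliubov-de Gennes operator approach those of the background exponentially. Long wave packets placed far from the soliton are approximate eigenfunctions, so $\lambda(k)-vk$ belongs to the spectrum. Every B-D-DSS is therefore spectrally unstable on the line. For the parameters in Fig.~1 of Ref.~\cite{Meng}, $B=\diag(\frac12,\frac12,\frac32)$ and $s_1^2=\frac13$, which gives $\Gamma=(\sqrt{57}-7)/6\approx0.092$. The stability reported for this family in the 2019 preprint thus does not hold on the infinite line.

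\section{Exact collisions between spin solitons}

We now take $m=2$ and $\kappa_1\ne\kappa_2$, with any $N$. Let $\xi_j$ be unit eigenvectors of $K$. Put $r_j=R\xi_j$ and $\sigma=r_1^\dagger r_2$. The functions $p_j=\xi_j^\dagger p$ have the form (\ref{pj}), and $\xi_j^\dagger P\xi_k=(r_j^\dagger r_k+p_jp_k^*)/(\kappa_j^*+\kappa_k)$. Inverting this matrix turns Eq.~(\ref{sol}) into
\begin{equation}\label{gen}
\begin{aligned}
\psi&=a+\sum_{j=1,2}\frac{y_j}{\kappa_j}\,(r_j-p_j^*a),\\
y_1&=\frac{2w_1}{D}\big[p_1+\gamma_1p_1|p_2|^2-(1-\gamma_1)\sigma p_2\big],\\
y_2&=\frac{2w_2}{D}\big[p_2+\gamma_2p_2|p_1|^2-(1-\gamma_2)\sigma^* p_1\big],\\
D&=(1+|p_1|^2)(1+|p_2|^2)-(1-\alpha^2)|\sigma+p_1p_2^*|^2 .
\end{aligned}
\end{equation}
For $\sigma=0$, the coefficients of $r_1$, $r_2$ and $a$ are those of Eq.~(\ref{two}).

Let $v_1>v_2$, and follow the first soliton by keeping $z-v_1t$ bounded. As $t\to-\infty$, we have $|p_2|\to\infty$, and the terms containing $\sigma$ contribute $O(1/|p_2|)$. The limit is the single soliton (\ref{one}) on the background $\epsilon_2a$. It has polarization $r_1$ up to a phase, and it is centered where $|p_1|=1/\alpha$.

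As $t\to+\infty$, we have $p_2\to0$ and $D\to\chi+|p_1|^2$, where $\chi=1-(1-\alpha^2)|\sigma|^2$. The limit is again the soliton (\ref{one}), with the same $\kappa_1$. It is now centered where $|p_1|=\sqrt\chi$, and its polarization is
\begin{equation}\label{pol}
r_1'=\frac1{\sqrt\chi}\Big[r_1-\frac{\kappa_1}{\kappa_2}(1-\gamma_2)\sigma^*r_2\Big].
\end{equation}
Equation (\ref{cond}) gives $r_j^\dagger Gr_k=\kappa_j^*\kappa_k\,r_j^\dagger r_k$, from which one checks that $|r_1'|=1$ and $r_1'^\dagger Gr_1'=|\kappa_1|^2$. The second soliton passes through the corresponding limits in the opposite order. Both keep their widths and velocities, and their positions shift by
\begin{equation}\label{shift}
\Delta z_1=\frac1{w_1}\ln\frac1{\alpha\sqrt\chi},\qquad \Delta z_2=-\frac1{w_2}\ln\frac1{\alpha\sqrt\chi}.
\end{equation}
By Eq.~(\ref{kin}), the two outgoing solitons account for all the kinetic energy, so nothing is radiated.

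For three components we can say more. By Eq.~(\ref{count}), $m=2$ requires the background to occupy the component with the strictly largest $b_j$, say $\Psi_-$. Then $G=\diag(G_+,G_0,0)$, where $G_j=(g_{jj}-g_{--})/2>0$. A soliton polarization $r$ obeys
\[
|r_+|^2+|r_0|^2=1,\qquad G_+|r_+|^2+G_0|r_0|^2=|\kappa|^2 .
\]
If $G_+\ne G_0$, these equations fix $|r_+|$ and $|r_0|$. If $G_+=G_0$, then $K$ is normal, so $\sigma=0$ and $r_1'=r_1$. Therefore \emph{a collision at uniform density in three components never redistributes the spin density between the solitons.}

In the model of Ref.~\cite{Meng}, orthogonally polarized B-B-DSSs thus collide elastically at all admissible velocities and relative phases. By Result 2, no other collision in that model keeps the density uniform. The simulations of Ref.~\cite{Meng} used polarizations with overlap $2\sqrt2/3$. They lie outside the exact family, which is consistent with the redistribution and oscillations seen there.

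Three different intra-species interactions allow further solutions. In the Schur form $K=\left(\begin{smallmatrix}\kappa_1&\tau\\0&\kappa_2\end{smallmatrix}\right)$, Eq.~(\ref{cond}) can be solved for $R$ exactly when $K^\dagger K$ has the eigenvalues $G_+$ and $G_0$. This means
\begin{equation}\label{wh}
|\kappa_1\kappa_2|^2=G_+G_0,\qquad |\tau|^2=G_++G_0-|\kappa_1|^2-|\kappa_2|^2\ge0 ,
\end{equation}
which is the $2\times2$ case of the Weyl-Horn conditions \cite{Horn}. When $G_+\ne G_0$, equal velocities become possible, and there are three cases.

(i) If $w_1\ne w_2$ and $\tau\ne0$, then $\sigma\neq0$. In the comoving frame, $\Psi^\dagger G\Psi=\partial_z^2\ln D$ oscillates with angular frequency $|w_1^2-w_2^2|/2$. This is an exact, non-radiating spin breather.

(ii) If $w_1=w_2$, then $K$ is a Jordan block, and Eq.~(\ref{sol}) gives a double-pole solution.

(iii) If $\tau=0$, we obtain a nondegenerate spin soliton, whose bright components occupy different bound states of $V$. For $G_+=4$ and $G_0=1$, an example is
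\[
\psi_+=\tfrac{\sqrt3}{2}\sech^2z\;e^{2it},\qquad
\psi_0=\sqrt3\,\sech z\tanh z\;e^{it/2},\qquad
\psi_-=1-\tfrac32\sech^2z .
\]

\section{Conclusion}

We have found all localized spin excitations of $N$-component BECs with $2g_{jk}=g_{jj}+g_{kk}$. They are the solutions (\ref{sol}), and Eq.~(\ref{count}) gives the sharp bound on their number of solitons. For spin-1 systems they include exact elastic collisions, breathers and nondegenerate solitons, although the equations are not integrable. These solutions can serve as tests for simulations of soliton collisions far from the Manakov point.

The classification does not cover couplings that violate Eq.~(\ref{mean}), or backgrounds with counterflow between the components. We have also not proved that the solitons on stable backgrounds are themselves stable. Equation (\ref{two}) gives a starting point for that question, and for a perturbative theory of nearly orthogonal collisions.

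\begin{thebibliography}{99}
\bibitem{Manakov} S. V. Manakov, Sov. Phys. JETP \textbf{38}, 248 (1974).
\bibitem{Prinari} B. Prinari, F. Vitale, and G. Biondini, J. Math. Phys. \textbf{56}, 071505 (2015).
\bibitem{Wang} Y.-H. Wang, L. Duan, Y.-H. Qin, and L.-C. Zhao, Varied branches of nondegenerate vector solitons, arXiv:2512.06667.
\bibitem{Guo} Y. Guo, Y. Luo, and J. Wei, Complete classification and nondegeneracy of $N$-component cubic nonlinear Schr\"odinger system in $\mathbb R$, arXiv:2606.16544.
\bibitem{Qu} C. Qu, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. \textbf{116}, 160402 (2016).
\bibitem{Brochier} G. Brochier \emph{et al.}, Breathing and fission of magnetic multi-solitons, arXiv:2603.09357.
\bibitem{Zhao} L.-C. Zhao, W. Wang, Q. Tang, Z.-Y. Yang, W.-L. Yang, and J. Liu, Phys. Rev. A \textbf{101}, 043621 (2020); arXiv:1906.10296.
\bibitem{Meng} L.-Z. Meng, Y.-H. Qin, and L.-C. Zhao, Spin solitons in spin-1 Bose-Einstein condensates, arXiv:1912.00182 (December 2019). All comparisons refer to this version. We have not consulted the later journal version. As we recall it, that version lists six single-soliton families and reports only three as robust, so we claim no priority for the instability in Sec. IV.
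\bibitem{Mao} N. Mao and L.-C. Zhao, Exact analytical soliton solutions of $N$-component coupled nonlinear Schr\"odinger equations with arbitrary nonlinear parameters, arXiv:2208.05696.
\bibitem{Dubrovin} B. A. Dubrovin, T. M. Malanyuk, I. M. Krichever, and V. G. Makhankov, Sov. J. Part. Nucl. \textbf{19}, 252 (1988).
\bibitem{Matveev} V. B. Matveev and M. A. Salle, \emph{Darboux Transformations and Solitons} (Springer, Berlin, 1991).
\bibitem{Sakhnovich} A. L. Sakhnovich, Time-dependent Schr\"odinger equation in dimension $k+1$: explicit and rational solutions via GBDT and multinodes, arXiv:1104.2554.
\bibitem{Hasimoto} H. Hasimoto, J. Fluid Mech. \textbf{51}, 477 (1972).
\bibitem{Anco} S. C. Anco and E. Asadi, Hasimoto variables, generalized vortex filament equations, Heisenberg models and Schr\"odinger maps arising from group-invariant NLS systems, arXiv:1901.01879.
\bibitem{Zakharov} V. E. Zakharov and E. I. Schulman, Physica D \textbf{4}, 270 (1982).
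\bibitem{Timmermans} E. Timmermans, Phys. Rev. Lett. \textbf{81}, 5718 (1998).
\bibitem{Horn} A. Horn, Proc. Amer. Math. Soc. \textbf{5}, 4 (1954).
\end{thebibliography}

\end{document}
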